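\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}

\begin{document}

\begin{frontmatter}

\title{Partial regularity of the extremal solution of reaction-diffusion
problems with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimensions $n\geq 10$ the extremal solution of
$-\Delta u=\lambda f(u)$ is of class $C^2$ outside a relatively closed set of
Hausdorff dimension less than $n-4-2/\sqrt{n-1}$. Neither the nonlinearity nor
the domain is assumed to be convex. The same conclusion holds for weak $H^1$
limits of classical semi-stable solutions for every $f\in C^1(\R)$, with no
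condition on its sign, monotonicity, or growth.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\R^n$ and $\lambda>0$, we are
concerned with the Dirichlet problem
\begin{equation}\label{problem}
\left\{
\begin{array}{rcll}
-\Delta u&=&\lambda f(u)&\textrm{in }\Omega,\\
u&=&0&\textrm{on }\partial\Omega,
\end{array}
\right.
\end{equation}
for a reaction term such that
\begin{equation}\label{hyp}
f\in C^1(\R)\textrm{ is positive and increasing, and }
\lim_{t\to+\infty}\frac{f(t)}{t}=+\infty.
\end{equation}

There is a number $\lambda^\star\in(0,+\infty)$ such that \eqref{problem} has a
minimal classical solution $u_\lambda$ when $\lambda<\lambda^\star$ and no
classical solution when $\lambda>\lambda^\star$. The functions $u_\lambda$
increase with $\lambda$ and are bounded in $L^1(\Omega)$. Their pointwise limit
$$
u^\star(x):=\lim_{\lambda\uparrow\lambda^\star}u_\lambda(x)\in(0,+\infty],
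\qquad x\in\Omega,
$$
is the \textit{extremal solution}. Each $u=u_\lambda$ is \textit{semi-stable},
which means that
\begin{equation}\label{semi}
\int_\Omega\lambda f'(u)\varphi^2\,dx\leq\int_\Omega|\nabla\varphi|^2\,dx
\quad\textrm{for all }\varphi\in C^1_c(\Omega).
\end{equation}
See \cite{BCMR,Dupaigne} for these facts.

Brezis and V\'azquez \cite{BV} (see also \cite{Brezis}) asked how regular
$u^\star$ is, and what can be said of its singularities when it is unbounded.
For general $f$ and convex $\Omega$, Cabr\'e \cite{Cabre10} showed that
$u^\star$ is bounded if $n\leq4$. In the same setting, Cabr\'e and Sanch\'on
\cite{CS} obtained an $L^{2n/(n-4)}$ bound for $n\geq5$, and Sanch\'on
\cite{Sanchon} a $W^{1,2(n-1)/(n-2)}$ bound for $n\geq3$. Later Cabr\'e,
Figalli, Ros-Oton, and Serra \cite{CFRS} proved an interior H\"older estimate
for semi-stable solutions when $f\geq0$ and $n\leq9$. Huang, Zhou, and Zou
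\cite{HZZ} have recently removed the sign condition.

For $n\geq10$ singularities do occur, and the question is how large the singular
set can be. Wang \cite{Wang1,Wang2} treated exponential and power
nonlinearities. For $f(u)=e^u$ the singular set has dimension at most $n-10$.
Figalli and Franceschini \cite{FF} proved an $\varepsilon$-regularity theorem
and dimension bounds for positive, increasing, and \textit{convex} $f$. Without
convexity, the Sobolev and Morrey estimates of \cite{CFRS} remain valid, but
they do not exclude that $u^\star$ is unbounded in every ball contained in some
open subset of $\Omega$. We know of no earlier partial regularity theorem in the
class \eqref{hyp}.

Our first result is such a theorem. For $n\geq10$ set
\begin{equation}\label{kn}
k_n:=\left\{
\begin{array}{ll}
\displaystyle 4+\frac{2\sqrt{n-1}}{n-3-2\sqrt{n-1}}&\textrm{if }n\geq26,\\[4mm]
\displaystyle 4+\frac{4c_n}{1+c_n^2}&\textrm{if }10\leq n\leq25,
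\end{array}
\right.
\end{equation}
where $c_n:=\big(2+\sqrt{6(n-2)/(n-1)}\big)/(n-4)$. One has
$k_n>4+2/\sqrt{n-1}$ for all $n\geq10$, and $k_n>5$ for $10\leq n\leq20$.

\begin{theorem}\label{thm:extremal}
Let $\Omega$ be any smooth bounded domain of $\R^n$, $n\geq10$, and let $f$
satisfy \eqref{hyp}. Then
$$
\Sigma^\star:=\{x\in\Omega:u^\star(x)=+\infty\}
$$
is relatively closed in $\Omega$, the extremal solution belongs to
$C^2(\Omega\setminus\Sigma^\star)$, and
$$
\dim_{\mathcal H}\Sigma^\star\leq n-k_n<n-4-\frac{2}{\sqrt{n-1}}.
$$
\end{theorem}

The dimension bound is a particular case of the following local result, in which
nothing is required of $f$ beyond its regularity.

\begin{theorem}\label{thm:general}
Let $\Omega\subset\R^n$ be open, $n\geq10$, and let $f\in C^1(\R)$ be arbitrary.
Let $u_j\in C^2(\Omega)$ be semi-stable solutions of
$-\Delta u_j=\lambda_jf(u_j)$ in $\Omega$. Assume that
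$\lambda_j\to\lambda\in\R$ and that $u_j\rightharpoonup u$ weakly in
$H^1_{\rm loc}(\Omega)$. Then there is a relatively closed set
$\Sigma\subset\Omega$ such that a subsequence of $(u_j)$ converges to $u$ in
$C^2_{\rm loc}(\Omega\setminus\Sigma)$ and
\begin{equation}\label{dim1}
\dim_{\mathcal H}\Sigma\leq n-k_n.
\end{equation}

If moreover $|f(t)|\leq C(1+|t|)^p$ for some $p>1$ and all $t\in\R$, then
\begin{equation}\label{dim2}
\dim_{\mathcal H}\Sigma\leq n-k_n-\frac{4(k_n-3)}{p-1},
\end{equation}
and $\Sigma$ is empty when the right hand side is negative.
\end{theorem}

\begin{remark}
(i) For $n\geq26$ the number $k_n$ in \eqref{dim2} cannot be replaced by a larger
one. Indeed, the right hand side of \eqref{dim2} vanishes exactly at the
Joseph--Lundgren exponent $p=1+4/(n-4-2\sqrt{n-1})$. For this $p$ and
$f(u)=(1+u)^p$, the extremal solution in the unit ball is $|x|^{-2/(p-1)}-1$
(see \cite{BV,JL}), so that $\Sigma$ is not empty.

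(ii) We do not claim that \eqref{dim1} is optimal. The natural conjecture is
$n-10$, the dimension attained by $-2\log|x'|$ with $x'\in\R^{10}$, and we do not
reach it. For particular convex nonlinearities the results quoted above give
better bounds than \eqref{dim1}.
\end{remark}

As in \cite{Cabre10,CS,Sanchon}, semi-stability enters through an inequality of
Sternberg and Zumbrun \cite{SZ1,SZ2}. For a $C^2$ function $u$, write
$\nu=\nabla u/|\nabla u|$ and
$$
\A:=\big(|D^2u|^2-|D^2u\,\nu|^2\big)^{1/2}\quad\textrm{in }\{\nabla u\neq0\},
$$
and put $\A:=0$ elsewhere. Thus $\A^2$ is the sum of $|\nabla u|^2$ times the
squared second fundamental form of the level set and the squared tangential
gradient of $|\nabla u|$. Every semi-stable solution $u\in C^2(\Omega)$, for any
$f\in C^1(\R)$, satisfies
\begin{equation}\label{SZ}
\int_\Omega\A^2\eta^2\,dx\leq\int_\Omega|\nabla u|^2|\nabla\eta|^2\,dx
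\quad\textrm{for all }\eta\in C^1_c(\Omega)
\end{equation}
(see also Lemma~2.3 in \cite{CFRS}).

We use two ingredients. The first one limits the number of small balls on which
$\A^2$ can concentrate.

\begin{proposition}\label{prop:packing}
Let $n\geq10$, $1<q<k_n-3$, and $f\in C^1(\R)$. Let
$u\in C^2(\overline{B}_1)$ be a semi-stable solution of $-\Delta u=f(u)$ in
$B_1$. If $0<r\leq1/4$ and $B_r(x_1),\dots,B_r(x_N)$ are disjoint balls with
centers in $\overline{B}_{1/2}$, then
\begin{equation}\label{packing}
\sum_{i=1}^N\left(\int_{B_r(x_i)}\A^2\,dx\right)^q
\leq Cr^{(n-3)(q-1)}\left(\int_{B_1}|\nabla u|^2\,dx\right)^q,
\end{equation}
where $C$ depends only on $n$ and $q$.
\end{proposition}

To prove it we take as $\eta$ in \eqref{SZ} a power of a Riesz potential with
poles at the points $x_i$, and we integrate by parts along the level sets of $u$.
With a single pole this is the method of Cabr\'e \cite{Cabre19}, who combined
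\eqref{SZ} with a Hardy inequality on the level sets. The kernel $|x|^{3-n}$
allows us to use any number of poles, because it satisfies on every hyperplane a
differential inequality which is preserved by sums.

The second ingredient is an $\varepsilon$-regularity result. We use the notation
$$
d_u(x,r):=\left(r^{2-n}\int_{B_r(x)}|\nabla u|^2\,dy\right)^{1/2},
\qquad
m_u(x,r):=\frac{1}{|B_r|}\int_{B_r(x)}u\,dy.
$$

\begin{proposition}\label{prop:eps}
For every $n\geq3$ there is $\varepsilon_0=\varepsilon_0(n)>0$ with the following
property. Let $f\in C^1(\R)$, let $u\in C^2(\overline{B}_r(x))$ be a semi-stable
solution of $-\Delta u=f(u)$ in $B_r(x)$, and let $m=m_u(x,r)$. If
\begin{equation}\label{small}
d_u(x,r)+r^2\max_{|t-m|\leq\Lambda}|f(t)|\leq\varepsilon_0\Lambda
\end{equation}
for some $\Lambda>0$, then $|u-m|\leq\Lambda/2$ in $B_{r/2}(x)$.
\end{proposition}

The main point is that \eqref{small} says nothing about $f$ outside the interval
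$[m-\Lambda,m+\Lambda]$. One must therefore rule out thin spikes of $u$, on which
the equation gives no bound for $\Delta u$. We show that such spikes carry a
negligible part of the Dirichlet energy. This follows from an inequality of
isoperimetric type (Lemma~\ref{lem:iso}), in which the area of the level sets is
replaced by the measure of their projections. Its proof tests a nonnegative
tensor against solutions of the Monge--Amp\`ere equation, an idea that we borrow
from Serre \cite{Serre}.

Section~\ref{sec2} contains the integration by parts formula and the proof of
Proposition~\ref{prop:packing}. Proposition~\ref{prop:eps} is proved in
section~\ref{sec3}, and the two theorems in section~\ref{sec4}.

\section{A divergence identity on level sets. Proof of
Proposition~\ref{prop:packing}}\label{sec2}

To a $C^2$ function $u$ we associate the symmetric matrix field and the vector
field
$$
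T:=|\nabla u|^2\,{\rm Id}-\nabla u\otimes\nabla u,
\qquad
h:=D^2u\,\nabla u-\Delta u\,\nabla u.
$$
The matrix $T$ is $|\nabla u|^2$ times the projection onto the tangent space of
the level set. It represents the diffuse varifold used in the theory of phase
transitions (see \cite{HT}). Where $\nabla u\neq0$ we split a vector $\xi$ into
$\xi_\nu:=\xi\cdot\nu$ and $\xi_\top:=\xi-\xi_\nu\nu$. We write $T:M$ for the
trace of $TM$. The two lemmas below do not use any equation.

\begin{lemma}\label{lem:identity}
Let $u\in C^2(\Omega)$. For every $\chi\in C^1(\R)$ and every $C^1$ vector field
$X$,
\begin{equation}\label{identity}
{\rm div}\big(\chi(u)\,TX\big)=\chi(u)\big(T:DX+h\cdot X\big).
\end{equation}
Moreover, at points where $\nabla u\neq0$,
\begin{equation}\label{hbound}
|h\cdot\xi|\leq|\nabla u|\,\A\,\big((n-1)\xi_\nu^2+|\xi_\top|^2\big)^{1/2}
\quad\textrm{for all }\xi\in\R^n.
\end{equation}
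In particular, $|h|\leq\sqrt{n-1}\,|\nabla u|\,\A$ in $\Omega$.
\end{lemma}

\begin{proof}
Summing over repeated indices, we have
$$
\partial_jT_{ij}=2u_ku_{ki}-u_{ij}u_j-u_i\Delta u=h_i.
$$
Since $T\nabla u=0$, the derivative of $\chi(u)$ does not contribute, and
\eqref{identity} follows.

At a point where $\nabla u\neq0$, take coordinates such that $\nu=e_n$. Then
$$
\A^2=\sum_{i,j<n}u_{ij}^2+\sum_{i<n}u_{in}^2,
\qquad
h\cdot\xi=|\nabla u|\sum_{i<n}\big(u_{in}\xi_i-u_{ii}\xi_n\big).
$$
The Cauchy--Schwarz inequality gives \eqref{hbound}. Where $\nabla u=0$ we have
$h=0$.
\end{proof}

The next lemma is the usual monotonicity formula for varifolds, written for $T$.
Let
$$
e_u(x,r):=\left(r^{4-n}\int_{B_r(x)}\A^2\,dy\right)^{1/2}.
$$

\begin{lemma}\label{lem:decay}
If $u\in C^2(\overline{B}_r(x))$, then
$$
d_u(x,r/4)\leq\frac34\,d_u(x,r)+Ce_u(x,r),
$$
where $C$ depends only on $n$.
\end{lemma}

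\begin{proof}
By scaling we may assume that $x=0$ and $r=1$. Put
$\mu(s):=\int_{B_s}|\nabla u|^2\,dy$. We integrate \eqref{identity} over $B_s$
with $\chi\equiv1$ and $X(y)=y$. Since the trace of $T$ is $(n-1)|\nabla u|^2$
and $T\leq|\nabla u|^2{\rm Id}$, we get
$$
(n-1)\mu(s)+\int_{B_s}h\cdot y\,dy\leq s\mu'(s).
$$
Hence $(s^{1-n}\mu(s))'\geq-s^{1-n}\int_{B_1}|h|\,dy$. Integrate over $(1/4,1)$
and use Lemma~\ref{lem:identity}. With $d=d_u(0,1)$ and $e=e_u(0,1)$, the result
is
$$
d_u(0,1/4)^2\leq\frac14d^2+Cde\leq\frac{9}{16}d^2+Ce^2,
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:packing}}]
Let $\theta:=1-1/q\in(0,1)$. We first check that there is $c>0$ such that
\begin{equation}\label{theta}
\theta<\frac{4(n-1)c}{(n-3)(1+(n-1)c^2)}
\qquad\textrm{and}\qquad
\theta<\frac{4c}{1+4c+c^2}.
\end{equation}
If $n\geq26$, take $c=1/\sqrt{n-1}$. The first fraction equals
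$2\sqrt{n-1}/(n-3)$, and the second one is at least as large because
$\sqrt{n-1}\geq5$. If $n\leq25$, take $c=c_n$. It solves
$$
(n-1)(n-4)c^2-4(n-1)c-2=0,
$$
which says that the two fractions are equal. In both cases, by \eqref{kn}, the
smaller fraction is $1-1/(k_n-3)$. Thus \eqref{theta} follows from $q<k_n-3$.

Set
$$
a_i:=\left(\int_{B_r(x_i)}\A^2\,dx\right)^q,\qquad a:=\sum_{i=1}^Na_i.
$$
We may assume that $a>0$. Define the smooth positive functions
$$
g(z):=(|z|^2+r^2)^{-\frac{n-3}{2}},\qquad
I(x):=\sum_{i=1}^Na_i\,g(x-x_i),\qquad W:=I^\theta,
$$
and let $\xi:=\nabla I/I$.

For a unit vector $\nu$ write $\Delta_\top w:=\Delta w-\nu\cdot D^2w\,\nu$. A
direct computation gives
$$
-\Delta_\top g=(n-1)(n-3)\frac{z_\nu^2+r^2}{(|z|^2+r^2)^{\frac{n+1}{2}}}
\geq\frac{n-1}{n-3}\,\frac{(\partial_\nu g)^2}{g}.
$$
By the Cauchy--Schwarz inequality,
$$
\frac{(\partial_\nu I)^2}{I}\leq\sum_{i=1}^Na_i\frac{(\partial_\nu g)^2}{g}(x-x_i)
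\leq-\frac{n-3}{n-1}\,\Delta_\top I.
$$
It follows that, at every point and for every unit vector $\nu$,
\begin{equation}\label{Wineq}
-\Delta_\top W\geq\theta W\left(\frac{n-1}{n-3}\,\xi_\nu^2
+(1-\theta)|\xi_\top|^2\right).
\end{equation}

From now on $\nu=\nabla u/|\nabla u|$, so that
$T:D^2W=|\nabla u|^2\Delta_\top W$. Fix $\zeta\in C^\infty_c(B_1)$ with
$\zeta=1$ in $B_{3/4}$, and consider the finite quantities
$$
J_\nu:=\int\zeta^2W|\nabla u|^2\xi_\nu^2\,dx,\qquad
J_\top:=\int\zeta^2W|\nabla u|^2|\xi_\top|^2\,dx,
$$
$$
Z:=\int\zeta^2W\A^2\,dx,\qquad
R:=a^\theta\int_{B_1}|\nabla u|^2\,dx.
$$
The integrands are understood to vanish where $\nabla u=0$. On the support of
$\nabla\zeta$ we have $|x-x_i|\geq1/4$ for all $i$, and hence
$W\leq Ca^\theta$ and $|\xi|\leq C$ there. All the terms containing
$\nabla\zeta$ below are therefore bounded by $CR$.

On the one hand, \eqref{SZ} with $\eta=\zeta W^{1/2}$ gives
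\begin{equation}\label{first}
Z\leq\frac{\theta^2}{4}(J_\nu+J_\top)+CR.
\end{equation}
On the other hand, integrating \eqref{identity} with $\chi\equiv1$ and
$X=\zeta^2\nabla W$, we find
$$
-\int\zeta^2\,T:D^2W\,dx\leq\theta\int\zeta^2W\,|h\cdot\xi|\,dx+CR.
$$
We multiply by $c$ and use \eqref{Wineq}, \eqref{hbound}, and Young's
inequality. For every $\delta\in(0,1)$ this yields
\begin{equation}\label{second}
\begin{split}
c\theta\frac{n-1}{n-3}J_\nu&+c\theta(1-\theta)J_\top\\
&\leq(1-\delta)Z+\frac{c^2\theta^2}{4(1-\delta)}\big((n-1)J_\nu+J_\top\big)+CR.
\end{split}
\end{equation}
The sum of \eqref{first} and \eqref{second} is
\begin{equation*}
\begin{split}
\delta Z&+\theta\left[c\,\frac{n-1}{n-3}
-\frac\theta4\left(1+\frac{(n-1)c^2}{1-\delta}\right)\right]J_\nu\\
&+\theta\left[c(1-\theta)
-\frac\theta4\left(1+\frac{c^2}{1-\delta}\right)\right]J_\top\leq CR.
\end{split}
\end{equation*}
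Conditions \eqref{theta} say that both brackets are positive for $\delta=0$.
They remain positive for some $\delta=\delta(n,q)>0$, and we conclude that
$Z\leq CR$.

Finally, the balls $B_r(x_i)$ are disjoint and contained in $B_{3/4}$, and
$$
W\geq a_i^\theta(\sqrt2\,r)^{-(n-3)\theta}\quad\textrm{in }B_r(x_i).
$$
Since $\theta+1/q=1$, we obtain $Z\geq(\sqrt2\,r)^{-(n-3)\theta}a$. Therefore
$$
a^{1/q}=a^{1-\theta}\leq Cr^{(n-3)\theta}\int_{B_1}|\nabla u|^2\,dx.
$$
As $q\theta=q-1$, the $q$-th power of this inequality is \eqref{packing}.
\end{proof}

\section{An inequality of isoperimetric type. Proof of
Proposition~\ref{prop:eps}}\label{sec3}

In this section $n\geq3$, $\ell:=1/(2\sqrt n)$, and all constants depend only on
$n$.

We need the following classical existence theorem (see \cite{CNS}):
\textit{Let $B'$ be the unit ball of $\R^{n-1}$ and let
$\gamma\in C^\infty(\overline{B'})$ be positive. There is a convex function
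$\psi\in C^\infty(\overline{B'})$ such that $\det D^2\psi=\gamma$ in $B'$ and
$\psi=0$ on $\partial B'$.}

The set $\nabla\psi(B')$ has measure $\int_{B'}\gamma$ and contains the open ball
of radius $\|\psi\|_{L^\infty}/2$ about the origin. Also, by convexity,
$|\nabla\psi(x')|\leq2\|\psi\|_{L^\infty}$ when $|x'|\leq1/2$. Hence
\begin{equation}\label{MA}
|\nabla\psi(x')|\leq C\left(\int_{B'}\gamma\right)^{\frac1{n-1}}
\quad\textrm{for }|x'|\leq\frac12.
\end{equation}

\begin{lemma}\label{lem:iso}
Every $u\in C^2(\overline{B}_{1/2})$ satisfies
$$
\int_{B_{\ell/2}\cap\{|u|\geq2\}}|\nabla u|^2\,dx
\leq C\,\|u\|_{H^1(B_{1/2})}^{\frac{2}{n-1}}
\int_{B_{1/2}}\big(|\nabla u|^2+\A^2\big)\,dx.
$$
\end{lemma}

\begin{proof}
Let $\omega:=\|u\|_{H^1(B_{1/2})}^2$, which we may assume to be positive. The
cube $Q=[-\ell,\ell]^n$ is contained in $\overline{B}_{1/2}$. Let
$K:=Q\cap\{|u|\geq1\}$, and let $G_i\subset\R^{n-1}$ be the projection of $K$ in
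the direction $e_i$. If a segment of $Q$ of length $2\ell$ parallel to $e_i$
meets $K$, then the integral of $u^2+u_i^2$ over it is at least $1/C$, by the
one-dimensional Sobolev inequality. Thus the compact set $G_i$ has measure at
most $C\omega$.

Choose a smooth positive function $\gamma_i$ on $\overline{B'}$ with
$\gamma_i\geq1$ on $G_i$ and $\int_{B'}\gamma_i\leq C\omega$. Let $\psi_i$ be the
corresponding solution of the Monge--Amp\`ere equation. By the
arithmetic-geometric mean inequality, $\Delta\psi_i\geq1$ on $G_i$.

We regard $\psi_i$ as a function of $n$ variables which does not depend on $x_i$.
Its Hessian is nonnegative, has $e_i$ in its kernel, and has no eigenvalue larger
than $\Delta\psi_i$. Therefore
$$
T:D^2\psi_i\geq|\nabla u|^2\Delta\psi_i-\big(|\nabla u|^2-u_i^2\big)\Delta\psi_i
=u_i^2\,\Delta\psi_i.
$$
Together with \eqref{MA}, this shows that $\Psi:=\psi_1+\dots+\psi_n$ satisfies
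$$
T:D^2\Psi\geq|\nabla u|^2\quad\textrm{in }K,
\qquad
|\nabla\Psi|\leq C\omega^{\frac1{n-1}}\quad\textrm{in }Q.
$$

Take $\chi\in C^1(\R)$ with $0\leq\chi\leq1$, $\chi(t)=0$ for $|t|\leq1$, and
$\chi(t)=1$ for $|t|\geq2$. Take $\zeta\in C^1_c(B_\ell)$ with
$0\leq\zeta\leq1$ and $\zeta=1$ in $B_{\ell/2}$. The product $\chi(u)\zeta$
vanishes outside $K$. Integrating \eqref{identity} with $X=\zeta\nabla\Psi$, we
obtain
\begin{align*}
\int\chi(u)\zeta|\nabla u|^2\,dx
&\leq\int\chi(u)\zeta\,T:D^2\Psi\,dx\\
&=-\int\chi(u)\big(\zeta h+T\nabla\zeta\big)\cdot\nabla\Psi\,dx\\
&\leq C\omega^{\frac1{n-1}}\int_{B_\ell}\big(|\nabla u|\,\A+|\nabla u|^2\big)\,dx,
\end{align*}
and the lemma follows.
\end{proof}

We can now compare a semi-stable solution with a harmonic function, using the
equation only where $u$ is close to its mean.

\begin{lemma}\label{lem:step}
Let $f\in C^1(\R)$ and let $u\in C^2(\overline{B}_1)$ be a semi-stable solution
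of $-\Delta u=f(u)$ in $B_1$ with $m_u(0,1)=0$. Assume that $|f|\leq\kappa$ in
$[-3,3]$, and let $d=d_u(0,1)$. Then, for all $0<\tau\leq\ell/2$,
$$
d_u(0,\tau)\leq C_1\tau d+C_1\tau^{1-\frac n2}\big(d^{\frac{n}{n-1}}+\kappa\big),
$$
where $C_1$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $B=B_{\ell/2}$. By \eqref{SZ} we have $\int_{B_{1/2}}\A^2\,dx\leq Cd^2$, and
by the Poincar\'e inequality $\|u\|_{H^1(B_1)}\leq Cd$. Lemma~\ref{lem:iso} then
gives
$$
S:=\int_{B\cap\{|u|\geq2\}}|\nabla u|^2\,dx\leq Cd^{\frac{2n}{n-1}}.
$$

Fix $\Gamma\in C^2(\R)$ with $0\leq\Gamma'\leq1$, $\Gamma(t)=t$ for $|t|\leq2$,
and $\Gamma'(t)=0$ for $|t|\geq3$. The function $v:=\Gamma(u)$ satisfies
$|v|\leq3$ and
$$
\int_B|\nabla(u-v)|^2\,dx\leq S,
\qquad
|\Delta v|\leq\kappa+C|\nabla u|^2\,\mathbf 1_{\{|u|\geq2\}}.
$$
Let $w$ be harmonic in $B$ and equal to $v$ on $\partial B$. By the maximum
principle $|v-w|\leq6$, so that
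$$
\int_B|\nabla(v-w)|^2\,dx=-\int_B(v-w)\Delta v\,dx
\leq\kappa\int_B|v-w|\,dx+CS.
$$
By the Poincar\'e and Young inequalities, the left hand side is at most
$C(\kappa^2+S)$.

Since $|\nabla w|^2$ is subharmonic and
$\int_B|\nabla w|^2\leq\int_B|\nabla v|^2\leq d^2$, we also have
$\int_{B_\tau}|\nabla w|^2\leq C\tau^nd^2$. Writing $u=w+(v-w)+(u-v)$, we
conclude that
$$
\int_{B_\tau}|\nabla u|^2\,dx\leq C\tau^nd^2+C(\kappa^2+S).
$$
It remains to multiply by $\tau^{2-n}$ and take square roots.
\end{proof}

We will also use the following consequence of the Poincar\'e inequality:
\begin{equation}\label{means}
|m_u(y,\rho)-m_u(x,r)|\leq C\left(\frac r\rho\right)^{n}d_u(x,r)
\quad\textrm{if }B_\rho(y)\subset B_r(x).
\end{equation}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:eps}}]
We replace $u$ by $6(u(x+r\,\cdot)-m)/\Lambda$ and $f$ by
$t\mapsto6r^2f(m+\Lambda t/6)/\Lambda$. This preserves the equation and
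semi-stability. With $\varepsilon:=6\varepsilon_0$, we now have
$$
m_u(0,1)=0,\qquad d_u(0,1)+\max_{[-6,6]}|f|\leq\varepsilon,
$$
and we must show that $|u|\leq3$ in $B_{1/2}$.

Fix $\tau\in(0,\ell/2]$ with $C_1\tau\leq1/8$. Given $y\in B_{1/2}$, let
$r_k:=\tau^k/2$, $d_k:=d_u(y,r_k)$, and $m_k:=m_u(y,r_k)$. By \eqref{means},
there is $C_2=C_2(n)$ such that
\begin{equation}\label{it1}
d_0\leq C_2\varepsilon,\qquad|m_0|\leq C_2\varepsilon,\qquad
|m_{k+1}-m_k|\leq C_2d_k.
\end{equation}
If $|m_k|\leq3$, then Lemma~\ref{lem:step} applies to $u(y+r_k\,\cdot)-m_k$ with
$\kappa=r_k^2\varepsilon\leq2^{-k}\varepsilon$. Enlarging $C_2$ if necessary, we
get in this case
\begin{equation}\label{it2}
d_{k+1}\leq\frac18d_k+C_2d_k^{\frac{n}{n-1}}+C_22^{-k}\varepsilon.
\end{equation}

Choose $\varepsilon$ so small that
$$
C_2(4C_2\varepsilon)^{\frac1{n-1}}\leq\frac18
\qquad\textrm{and}\qquad
(C_2+8C_2^2)\varepsilon\leq3.
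$$
We claim that $d_k\leq4C_22^{-k}\varepsilon$ and $|m_k|\leq3$ for all $k$. This
holds for $k=0$. If it holds up to $k$, then \eqref{it2} gives
$$
d_{k+1}\leq\frac14d_k+C_22^{-k}\varepsilon\leq4C_22^{-k-1}\varepsilon,
$$
while \eqref{it1} gives $|m_{k+1}|\leq(C_2+8C_2^2)\varepsilon\leq3$. The claim is
proved. Since $m_k\to u(y)$, we obtain $|u(y)|\leq3$.
\end{proof}

\section{Proof of Theorems~\ref{thm:extremal} and~\ref{thm:general}}\label{sec4}

We begin with the local statement.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:general}}]
Let $\A_j$ be the function $\A$ associated with $u_j$. The sequence $(u_j)$ is
bounded in $H^1_{\rm loc}(\Omega)$, so $(\A_j^2)$ is bounded in
$L^1_{\rm loc}(\Omega)$ by \eqref{SZ}. We pass to a subsequence such that
$\A_j^2\,dx$ converges weakly to a Radon measure $\mathcal E$ in $\Omega$.

Let $\Sigma$ be the set of points of $\Omega$ having no neighborhood in which
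this subsequence is uniformly bounded. It is relatively closed. Since $f\in C^1$,
interior elliptic estimates show that $(u_j)$ is bounded in
$C^{2,\alpha}_{\rm loc}(\Omega\setminus\Sigma)$ for $0<\alpha<1$. Hence
$u_j\to u$ in $C^2_{\rm loc}(\Omega\setminus\Sigma)$, and we only have to
estimate the size of $\Sigma$.

We treat \eqref{dim1} and \eqref{dim2} together. Fix a number $\beta$ with
$$
-\frac15<\beta<0\quad\textrm{for \eqref{dim1}},
\qquad
0<\beta<\frac{2}{p-1}\quad\textrm{for \eqref{dim2}},
$$
and let $r_l:=4^{-l}$.

\medskip
\textit{Step 1.} We claim that $x\notin\Sigma$ whenever
\begin{equation}\label{good}
\mathcal E\big(\overline{B}_{r_l}(x)\big)\leq r_l^{\,n-4-2\beta}
\quad\textrm{for all large }l.
\end{equation}
In this step constants may depend on $x$, $\beta$, $f$, and the sequence, but not
on $l$ or $j$. For large $l$ define the finite numbers
$$
d_l:=\limsup_{j\to\infty}d_{u_j}(x,r_l),
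\qquad
m_l:=m_u(x,r_l)=\lim_{j\to\infty}m_{u_j}(x,r_l).
$$
By \eqref{good} and weak convergence of the measures,
$\limsup_je_{u_j}(x,r_l)\leq r_l^{-\beta}$. Lemma~\ref{lem:decay} gives
$$
d_{l+1}\leq\frac34\,d_l+Cr_l^{-\beta}.
$$
Since $\frac34\,4^{-\beta}<\frac34\,4^{1/5}<1$, the sequence $r_l^\beta d_l$ is
bounded. Using also \eqref{means}, we find
\begin{equation}\label{growth}
d_l\leq Cr_l^{-\beta},\qquad|m_{l+1}-m_l|\leq Cr_l^{-\beta}.
\end{equation}

Suppose first that $\beta<0$. By \eqref{growth}, $d_l\to0$ and $(m_l)$ is
bounded. As $f$ is locally bounded, the inequality
\begin{equation}\label{strict}
d_l+r_l^2\,|\lambda|\max_{|t-m_l|\leq\Lambda}|f(t)|<\varepsilon_0\Lambda
\end{equation}
holds with $\Lambda=1$ for large $l$.

Suppose now that $0<\beta<2/(p-1)$ and $|f(t)|\leq C(1+|t|)^p$. By
\eqref{growth}, $|m_l|\leq Cr_l^{-\beta}$. Take $\Lambda=Mr_l^{-\beta}$, with $M$
independent of $l$ and so large that $d_l\leq\varepsilon_0\Lambda/2$. The second
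term in \eqref{strict} is at most $Cr_l^{2-p\beta}$, which is $o(r_l^{-\beta})$.
Thus \eqref{strict} holds again for large $l$.

In either case, fix such an $l$. Since the inequality in \eqref{strict} is
strict, $u_j$ and the nonlinearity $\lambda_jf$ satisfy \eqref{small} in
$B_{r_l}(x)$ for all large $j$. By Proposition~\ref{prop:eps}, the sequence
$(u_j)$ is uniformly bounded in $B_{r_l/2}(x)$. This proves the claim.

\medskip
\textit{Step 2.} It is enough to estimate the dimension of
$\Sigma\cap\overline{B}_{\rho/2}(x_0)$ for every ball with
$\overline{B}_\rho(x_0)\subset\Omega$. For $l$ so large that $2r_l\leq\rho/4$,
let
$$
F_l:=\left\{x\in\overline{B}_{\rho/2}(x_0):
\mathcal E\big(\overline{B}_{r_l}(x)\big)>r_l^{\,n-4-2\beta}\right\}.
$$
By Step~1, each point of $\Sigma\cap\overline{B}_{\rho/2}(x_0)$ belongs to $F_l$
for infinitely many $l$.

Take a maximal family of disjoint balls $B_{2r_l}(x_i)$, $1\leq i\leq N_l$, with
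centers in $F_l$. The balls $B_{4r_l}(x_i)$ cover $F_l$. Fix $1<q<k_n-3$. We
apply Proposition~\ref{prop:packing}, rescaled to $B_\rho(x_0)$, to each $u_j$.
Letting $j\to\infty$ and using lower semicontinuity on open sets, we obtain
$$
N_l\,r_l^{(n-4-2\beta)q}
\leq\sum_{i=1}^{N_l}\mathcal E\big(B_{2r_l}(x_i)\big)^q
\leq Cr_l^{(n-3)(q-1)},
$$
with $C$ independent of $l$. That is,
$$
N_l\leq Cr_l^{-s},\qquad\textrm{where }s:=n-3-(1+2\beta)q.
$$

If $s<0$, then $F_l$ is empty for large $l$, and so is
$\Sigma\cap\overline{B}_{\rho/2}(x_0)$. If $s\geq0$, then
$\sum_lN_lr_l^{s'}<\infty$ for every $s'>s$, and hence
$\mathcal H^{s'}(\Sigma\cap\overline{B}_{\rho/2}(x_0))=0$. Thus
$\dim_{\mathcal H}\Sigma\leq s$.

Now let $q\uparrow k_n-3$. Letting $\beta\uparrow0$ we obtain \eqref{dim1}.
Letting $\beta\uparrow2/(p-1)$ we obtain \eqref{dim2} and the last assertion of
the theorem.
\end{proof}

To deal with the extremal solution we need the following estimate, contained in
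Theorem~1.2 of \cite{CFRS} and valid in every dimension: \textit{If $f\geq0$ is
locally Lipschitz and $u\in C^2(B_1)$ is a semi-stable solution of
$-\Delta u=f(u)$ in $B_1$, then
\begin{equation}\label{CFRS}
\|\nabla u\|_{L^2(B_{1/2})}\leq C\|u\|_{L^1(B_1)},
\end{equation}
where $C$ depends only on $n$.} It applies equally to $u$ minus any constant.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:extremal}}]
Since $0\leq u_\lambda\leq u^\star\in L^1(\Omega)$, estimate \eqref{CFRS} shows
that the minimal solutions are bounded in $H^1_{\rm loc}(\Omega)$. Therefore
Theorem~\ref{thm:general} applies to $u_{\lambda_j}$ for any sequence
$\lambda_j\uparrow\lambda^\star$. The resulting set $\Sigma$ contains
$\Sigma^\star$, and so $\dim_{\mathcal H}\Sigma^\star\leq n-k_n$.

It remains to show that $u^\star$ is bounded near every point $x\in\Omega$ at
which $t:=u^\star(x)$ is finite. The function $u^\star$ is an increasing limit of
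continuous superharmonic functions. Hence it is lower semicontinuous, and
$$
0\leq m_{u_\lambda}(x,r)\leq m_{u^\star}(x,r)\leq t
\quad\textrm{whenever }B_r(x)\subset\Omega.
$$
It follows that
$$
\frac{1}{|B_r|}\int_{B_r(x)}|u^\star-t|\,dy
\leq\frac{2}{|B_r|}\int_{B_r(x)}(t-u^\star)^+\,dy\longrightarrow0
\quad\textrm{as }r\to0.
$$
By \eqref{CFRS}, applied to $u_\lambda-t$ in $B_{2r}(x)$, we deduce that
$$
\lim_{r\to0}\,\limsup_{\lambda\uparrow\lambda^\star}\,d_{u_\lambda}(x,r)=0.
$$
We can thus fix $r>0$ so small that
$$
\limsup_{\lambda\uparrow\lambda^\star}\,d_{u_\lambda}(x,r)
+r^2\lambda^\star\max_{[-1,t+1]}f<\varepsilon_0.
$$
Proposition~\ref{prop:eps} with $\Lambda=1$ gives $u_\lambda\leq t+1/2$ in
$B_{r/2}(x)$ for $\lambda$ close to $\lambda^\star$. Hence $u^\star\leq t+1/2$ in
$B_{r/2}(x)$, and $u^\star\in C^2(B_{r/2}(x))$ by interior elliptic estimates.
This shows that $\Omega\setminus\Sigma^\star$ is open and that $u^\star$ is of
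class $C^2$ there.
\end{proof}

\end{document}
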